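# A Short Proof of Existence and Uniqueness of Self-Similar Radial Solutions of the Relativistic Euler Equations with Synge Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruggeri, Thein and Xiao showed that the radially symmetric relativistic Euler equations, closed by the Synge energy of a monatomic or diatomic gas, have a unique self-similar entropy solution for every constant initial state. We give a short, self-contained proof. In the variables that are continuous across shocks, the shock lies where an increasing function meets a decreasing one. The required properties of the energy, including $e_{pp}<0$, follow from the concavity of one quotient of Bessel functions. The same variables also settle the spherical piston problem.

## 1 Introduction

The relativistic Euler equations describe a perfect fluid whose bulk or thermal velocities are comparable with the speed of light. Their shock waves were first analyzed by Taub [12]. For a rarefied gas, kinetic theory supplies a closure valid at all temperatures. It is due to Synge [11] for monatomic gases and to Pennisi and Ruggeri [6] for polyatomic ones. Ruggeri, Xiao and Zhao [8] solved the Riemann problem in the monatomic and diatomic cases.

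A classical example of self-similar radial flow is Taylor's expanding sphere [13]. Radial flows with constant initial data were constructed by Lai [5] in the relativistic setting, and by Chen and Lai [2] for general barotropic laws in the classical one. Huang, Wu and Yuan [3] give a uniqueness proof for the classical polytropic piston, using a scaling that the Synge gas lacks.

The two theorems below are those of Ruggeri, Thein and Xiao [7]. Their proof takes the theory of shock curves from [8] and obtains $e_{pp}<0$ by estimating Bessel functions on several temperature ranges for each gas. It distinguishes three regimes of outflow, and it proves uniqueness of the shock through the Jacobians of the jump conditions.

Our aim is a simpler proof that uses no result of [7] or [8]. The main observation is formula (10), which makes uniqueness of the shock position immediate. From [2, 5, 7] we keep the similarity variable, the shape of the solution, and the integral bound and sonic-point argument in Lemma 2. Lemma 1 adapts the Fanno curve of classical gas dynamics [10]; for the general relativistic shock theory see Israel [4]. Studying Bessel quotients through their Riccati equation is a standard technique [9]. Related convexity results appear in [15], and the bound on the monatomic sound speed in [1].

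Sections 2 and 3 contain the equations and the properties of the energy. Section 4 introduces the self-similar system. The main theorem is proved in Section 5. The piston problem, which is not needed for it, is treated in Section 6. The Appendix proves the concavity of the Bessel quotient.

## 2 Governing equations

We choose units in which the speed of light, the particle mass and Boltzmann's constant equal one. In $d\in\{1,2,3\}$ space dimensions the equations are

$$\partial_\alpha(\rho U^\alpha)=0,\qquad \partial_\alpha\big((e+p)U^\alpha U^\beta-p\,g^{\alpha\beta}\big)=0. \tag{1}$$

Here $\rho$, $e$ and $p$ are the density, energy and pressure, $U^\alpha$ is the four-velocity, and $g=\operatorname{diag}(1,-1,\dots,-1)$. The temperature $T$, the entropy $\eta$ and the specific enthalpy $H=(e+p)/\rho$ satisfy the Gibbs relation

$$T\,\mathrm d\eta=\mathrm d(e/\rho)+p\,\mathrm d(1/\rho)=\mathrm dH-\mathrm dp/\rho. \tag{2}$$

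## 3 The Synge energy of monatomic and diatomic gases

Let $\gamma=1/T$ and let $K_j$ be the modified Bessel functions of the second kind. The constitutive equations are

$$p=\rho T,\qquad e=\rho\,\Phi(T),\qquad \Phi(T)=3T+h(\gamma),\qquad h=K_i/K_{i+1}, \tag{3}$$

with $i=1$ for a monatomic gas and $i=0$ for a diatomic one. Put $c_v=\Phi'(T)$. The sound speed is $a=e_p^{-1/2}$, where $e_p=(\partial e/\partial p)_\eta$. From (2), up to an additive constant in $\eta$,

$$\eta=\int_1^T c_v\frac{\mathrm dT}{T}-\ln\rho,\qquad a^2=\frac{c_v+1}{c_v}\,\frac TH,\qquad \mathrm d\eta=\frac{\mathrm d\ln H}{a^2}-\mathrm d\ln\rho. \tag{4}$$

**Proposition 1.** *For both gases and all $T>0$,*
$$\tfrac32<c_v<3,\qquad a^2<\tfrac13,\qquad \mathrm da/\mathrm dT>0 .$$

*Proof.* In the Appendix we show that $h'>0$ and

$$\gamma^2h''=2\gamma^2hh'+(2i+1)(\gamma h'-h)<0. \tag{5}$$

Set $y=\gamma h>0$ and $z=\gamma^2h'>0$. Then (5) reads $2yz<(2i+1)(y-z)$. Hence $2yz<3(y-z)$, that is,
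$$y(3-2z)>3z .$$
In particular $z<3/2$, which gives the bounds on $c_v=3-z$. By (4),
$$e_p=\frac{(4+y)(3-z)}{4-z}=3+\frac{y(3-z)-z}{4-z}>3 .$$
Finally, $\gamma y'=y+z>y$ and $\gamma z'=2z+\gamma^3h''<2z$, so
$$\gamma\frac{\mathrm d\ln e_p}{\mathrm d\gamma}>\frac y{4+y}-\frac{2z}{(3-z)(4-z)}=\frac{y(12-9z+z^2)-8z}{(4+y)(3-z)(4-z)} .$$
Since $12-9z+z^2>3(3-2z)$, the numerator exceeds $9z-8z>0$. ∎

As $p$ increases with $T$ at constant entropy, the last assertion is the inequality $e_{pp}<0$. Since $h(\infty)=1$, both $\Phi$ and $H=\Phi+T$ increase from $1$ to $\infty$, and $a^2<5T/3$. At constant entropy, $\rho$ increases from $0$ to $\infty$ with $T$.

## 4 Radial symmetry and self-similar solutions

Let $u=\tanh\theta$ be the radial velocity, and put $\Gamma=\cosh\theta$, $S=\rho H\Gamma^2u$ and $k=d-1$. System (1) becomes

$$\begin{aligned}
\partial_t(\rho\Gamma)+\partial_r(\rho\Gamma u)&=-k\rho\Gamma u/r,\\
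\partial_tS+\partial_r(Su+p)&=-kSu/r,\\
\partial_t(\rho H\Gamma^2-p)+\partial_rS&=-kS/r .
\end{aligned} \tag{6}$$

We seek solutions depending only on $s=t/r$. From now on a prime denotes $\mathrm d/\mathrm ds$. We write
$$X=1-us,\qquad Y=s-u,\qquad \Delta=X^2-a^2Y^2 .$$

### 4.1 The conservative form

Up to factors depending only on $s$, the fluxes of mass, energy and momentum through the ray $t=sr$ are

$$\rho_*=\rho\Gamma X,\qquad e_*=H\Gamma\rho_*-p,\qquad p_*=p-H\Gamma u\rho_*/s . \tag{7}$$

The Rankine–Hugoniot conditions say that these *starred values* are continuous. For a gas at rest they equal $\rho,e,p$. System (6) is equivalent to

$$\rho_*'=-(k+1)\rho\Gamma u,\qquad e_*'=-(k+1)S,\qquad p_*'=(1+kus)S/s^2 . \tag{8}$$

Where $\rho_*\ne0$, define

$$\Phi_*=\frac{e_*}{\rho_*}=H\Gamma-\frac T{\Gamma X},\qquad T_*=\frac{p_*}{\rho_*}=\frac T{\Gamma X}-\frac{H\Gamma u}s,\qquad H_*=\Phi_*+T_*=\frac{H\Gamma Y}s . \tag{9}$$

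We have $\rho_*'/\rho_*=-(k+1)u/X$ and $S/\rho_*=H\Gamma u/X$. The quotient rule therefore gives

$$\boxed{\;\Phi_*'=-u\,\frac{(k+1)T}{\Gamma X^2},\qquad T_*'=u\left(\frac{(k+1)T}{\Gamma X^2}+\frac{H\Gamma}{s^2}\right),\qquad H_*'=u\,\frac{H\Gamma}{s^2}.\;} \tag{10}$$

Thus $\Phi_*$ and $T_*$ move in opposite directions wherever $u\neq0$.

### 4.2 Smooth solutions and entropy solutions

For $C^1$ solutions with $\rho,T>0$, the usual nonconservative form of (6) is

$$X\eta'=0,\qquad X(\ln\rho)'-Y\theta'=-ku,\qquad \rho HX\theta'=Yp' . \tag{11}$$

The zeros of $X$ are isolated, because $\rho_*'\ne0$ there. Hence $\eta$ is constant, $X\theta'=Y(\ln H)'=a^2Y(\ln\rho)'$, and

$$\Delta\,\theta'=-ka^2uY,\qquad \Delta\,(\ln\rho)'=-kuX . \tag{12}$$

Conversely, (12) with constant $\eta$ implies (11) where $\Delta\neq0$.

As in [7], solutions are piecewise smooth and may contain vacuum.

**Definition.** A *self-similar entropy solution* is a profile $(\rho,u,T)(s)$, $s\ge0$, with a locally finite set of break points, such that:

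- between break points it is either a $C^1$ solution with $\rho,T>0$ and $|u|<1$, or a vacuum, where $\rho=e=p=0$ and by convention $u=1/s$;
- at break points the gas has finite one-sided limits with $|u|<1$;
- at break points the starred values are continuous, and $\rho_*\eta$ (zero in vacuum) does not decrease as $s$ increases.

The last requirement is the entropy inequality. The proof will show that Lax's shock condition selects the same solution.

## 5 Main result and its proof

**Theorem 1.** *Let $d\in\{1,2,3\}$ and let the gas be given by (3). For every constant initial state $(u_0,p_0,\eta_0)$ with $|u_0|<1$ and $p_0>0$, system (6) with the boundary condition $(eu)(t,0)=0$ has exactly one self-similar entropy solution.*

- *For $u_0\ge0$ it is continuous.*
- *For $u_0<0$ it has exactly one shock, behind which the state is constant and at rest.*

By (4), the data determine $\rho_0,T_0>0$, and we put $a_0=a(T_0)$. The data are attained at $s=0$, and the boundary condition means that $eu\to0$ as $s\to\infty$.

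Subsection 5.1 describes the possible jumps. The solution is constructed in Subsections 5.2–5.4, and its uniqueness is proved in Subsection 5.5.

### 5.1 Investigation of the jump conditions

A state with $\rho,T,X>0$ is called *supersonic*, *sonic* or *subsonic* at $s$ according as $\Delta>0$, $\Delta=0$ or $\Delta<0$.

For $s\le1$ we have $X^2-Y^2=(1-u^2)(1-s^2)\ge0$, so $\Delta\ge\frac23X^2\ge\frac23(1-|u|)^2$. For $s>1$, the quotient $w=X/Y$ is the speed of the ray relative to the gas. Then $\Delta$ has the sign of $w-a$, and

$$\partial_sw=-\frac{1-u^2}{Y^2}<0,\qquad \partial_uw=-\frac{s^2-1}{Y^2}<0 . \tag{13}$$

**Lemma 1.** *Fix $s>0$ and consider states with $\rho,T,X>0$.*

*(i) If two distinct states have the same starred values, then $s>1$ and their velocities differ. The state with the smaller $u$ is supersonic. The other is subsonic and has the larger entropy.*

*(ii) A sonic state with $u<0$ satisfies $\Phi_*>\Phi(T_*)$.*

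*Proof.* If $H_*=0$, then $u=s$ and $\Phi_*=\Gamma\Phi(T)$, so the starred values determine the state. Otherwise, the states with given $\rho_*$ and $H_*$ form the *Fanno curve*
$$\rho=\frac{\rho_*}{\Gamma X},\qquad H=\frac{sH_*}{\Gamma Y}.$$
Note that $\partial_\theta(\Gamma X)=-\Gamma Y$ and $\partial_\theta(\Gamma Y)=-\Gamma X$. The conditions $X>0$ and $H>1$ therefore define an interval of values of $\theta$, on which $Y\ne0$. Along it, $\mathrm d\ln H=w\,\mathrm d\theta$ and $\mathrm d\ln\rho=\mathrm d\theta/w$, where $w=X/Y$.

Since $X+uY=\Gamma^{-2}$, we also have $\mathrm d(H\Gamma)=\mathrm dH/(\Gamma X)=\rho\,\mathrm dH/\rho_*$. Using (4), and then (2) in $\Phi_*=H\Gamma-p/\rho_*$, we obtain

$$\frac{\mathrm d\eta}{\mathrm d\theta}=\frac w{a^2}-\frac1w=\frac{\Delta}{a^2XY},\qquad \mathrm d\Phi_*=\frac p{\rho_*}\,\mathrm d\eta . \tag{14}$$

(i) For $s\le1$, (14) shows that $\Phi_*$ is strictly monotone along the curve, so no such pair exists.

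For $s>1$, the quantities $T$, $a$ and $p$ increase with $\theta$, while $w$ decreases. Thus $w-a$ is strictly decreasing, and $\Phi_*$ increases on the supersonic part of the curve and decreases on the subsonic part. If $\Phi_*$ takes the same value $C$ at $\theta_1<\theta_2$, the first state is therefore supersonic, the second is subsonic, and $\Phi_*>C$ in between. Integration by parts gives
$$\eta_2-\eta_1=\rho_*\int_{\theta_1}^{\theta_2}\frac{\mathrm d(\Phi_*-C)}p=\rho_*\int_{\theta_1}^{\theta_2}\frac{\Phi_*-C}{p^2}\,\mathrm dp>0 .$$

(ii) Increase $\theta$ to $0$ along the Fanno curve, which is possible because $X\ge1$ and $H$ increases. Then $\Phi_*$ strictly decreases and $T_*=H_*-\Phi_*>0$ increases. So $\Phi_*-\Phi(T_*)$ strictly decreases, and its final value, at $u=0$, is zero. ∎

Consequently, a jump with $\rho_*>0$ satisfies the entropy inequality exactly when it leads from a supersonic to a subsonic state as $s$ increases. This is Lax's condition for the characteristic speed $(u+a)/(1+ua)$. Across such a shock $u$ increases.

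### 5.2 The outer solution

The *outer solution* is the maximal solution of (12), with $\eta=\eta_0$ and the given data at $s=0$, in the open region $\rho>0$, $|u|<1$, $X>a|Y|$. Let $[0,\bar s)$ be its interval of existence. Since states at rest solve (12), $u$ keeps the sign of $u_0$. Bars will denote limits as $s\uparrow\bar s$.

Suppose that $\bar s<\infty$ and that $\bar u\in(-1,1)$ and $\bar T\in[0,\infty)$ exist. Then $\bar\Delta=0$, since otherwise $(\ln\rho)'$ would be bounded and the solution could be continued. In particular $\bar s>1$.

### 5.3 The case $u_0\in[0,1)$

**Lemma 2.** *Let $u_0>0$, $k\ge1$ and $\bar s<\infty$. Then $\bar u$ and $\bar T$ exist, and either $\bar T=0$ and $\bar u=1/\bar s$, or $\bar T>0$ and $\bar u=0$.*

*Proof.* By (12), $\rho$ and $T$ decrease, and $|\theta'|\le a\,|(\ln\rho)'|$. The total variation of $\theta$ is thus at most $\int_0^{T_0}ac_v\,\mathrm dT/T<\infty$. So the limits exist, $\bar u<1$, $\bar\Delta=0$ and $\bar s>1$. If $\bar T=0$, then $\bar a=0$ and hence $\bar X=0$.

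Suppose that $\bar T>0$ and $\bar u>0$. Then $u'\to-\infty$ by (12). Since $a'\le0$, (13) gives $(w-a)'\to+\infty$. This is impossible, because $w-a$ is positive and tends to zero. ∎

If $u_0=0$, the constant state is a solution. Let $u_0>0$ and $k\ge1$. If $\bar s<\infty$, we continue the outer solution by vacuum or by the state at rest, according to Lemma 2. If $\bar s=\infty$, then $e$ is bounded and $0<u<1/s$. In each case we have a continuous solution satisfying the boundary condition.

For $u_0>0$ and $k=0$, the outer solution is constant until it becomes sonic. We continue it by the centered rarefaction wave

$$\mathrm d\theta=a\,\mathrm d\ln\rho,\qquad 1/s=\tanh(\theta+\operatorname{artanh}a), \tag{15}$$

which has $w=a$ and solves (11). Along it $s$ increases as $T$ decreases. We follow it until $u=0$ or $T=0$, and then attach the state at rest or the vacuum. If both vanish together, the wave extends to $s=\infty$.

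### 5.4 The case $u_0\in(-1,0)$

**Lemma 3.** *Let $u_0<0$. Then the limits $\bar u\in[u_0,0)$ and $\bar T\in[T_0,\infty)$ exist. If $\bar s<\infty$, the limit state is sonic.*

*Proof.* By (12), $u$ and $T$ are nondecreasing. By (9) and (10), $H\le H_*$ and $H_*$ decreases. So the limits exist, and in view of Subsection 5.2 it remains to exclude $\bar u=0$. If $\bar s=\infty$, then $|\bar u|=\lim w\ge a_0$.

Suppose that $\bar s<\infty$ and $\bar u=0$, so that $\bar a=1/\bar s$. Put $\xi=1/s$, $v=-u$ and $\tau=\xi-\bar a$. Near $\bar s$ there is a constant $\beta>0$ with
$$w-\xi=\frac{v(1-\xi^2)}{1+v\xi}\ge\beta v .$$
Since $a\le\bar a<\xi<w$ and $k\le2$, (12) gives
$$\frac{\mathrm dv}{\mathrm d\xi}=\frac{1-v^2}{1+v\xi}\cdot\frac{ka^2}{\xi(w+a)}\cdot\frac v{w-a}\le\frac v{\tau+\beta v}.$$
This says that $\tau/v-\beta\ln v$ is nondecreasing in $\xi$, hence bounded above as $\xi\downarrow\bar a$. But it exceeds $-\beta\ln v\to+\infty$, a contradiction. ∎

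**Lemma 4.** *Let $u_0<0$. There is exactly one $s^\ast\in(0,\bar s)$ at which the outer solution can jump to a state at rest. That state is unique, and the jump is an admissible shock.*

*Proof.* Along the outer solution $T_*>0$. A state at rest with the same starred values must have density $\rho_*$ and temperature $T_*$. It therefore exists if and only if
$$F:=\Phi_*-\Phi(T_*)=0 .$$
By (10), $\Phi_*$ increases and $T_*$ decreases, so $F$ is strictly increasing.

As $s\to0$ we have $T_*\to\infty$, so $F\to-\infty$. If $\bar s<\infty$, then $\bar F>0$ by Lemmas 3 and 1(ii). If $\bar s=\infty$, then $X\to\infty$ and $T_*\to0$, so $\bar F=\bar H\bar\Gamma-1>0$. Thus $F$ has exactly one zero. The velocity increases across the jump there, so the jump is admissible by Lemma 1(i). ∎

The outer solution on $[0,s^\ast)$, followed by this state at rest, is the required solution.

### 5.5 Uniqueness

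Consider a smooth piece of any solution on which $s>1$ and $\rho_*>0$. There $u'$ and $T'$ have the same sign, by (11). From (12), (13) and Proposition 1 we obtain

$$u(w-a)<0\ \Longrightarrow\ u'\ge0\ \Longrightarrow\ (w-a)'<0, \tag{16}$$

$$u(w-a)\ge0\ \text{ on an interval}\ \Longrightarrow\ u'\le0\ \text{ there}. \tag{17}$$

To see (17), suppose that $u'>0$ on a subinterval. By (16), $w\ne a$ at some point of it, and at that point (12) gives $u'\le0$.

**Lemma 5.** *Let an entropy solution have $\rho_*>0$ on $[s_1,s_2)$, where $1<s_1<s_2\le\infty$. Suppose that its right limit at $s_1$ satisfies*
$$\text{(a)}\quad u>0,\ w<a,\qquad\text{or}\qquad\text{(b)}\quad u<0,\ w\le a .$$
*Then on $(s_1,s_2)$ the solution is continuous, the same inequalities hold, and $|u|$, $\rho$, $T$ are bounded away from zero.*

*Proof.* Take the largest subinterval $(s_1,s_3)$ on which the solution is continuous and $u\ne0$. The entropy is constant on it.

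In case (a), $w-a$ decreases wherever it is negative, by (16). So it stays negative, and $u$ and $T$ are nondecreasing.

In case (b), $w-a$ decreases wherever it is positive, so it stays nonpositive. By (17), $|u|$ is nondecreasing. Moreover $a\ge w>|u|$, which bounds $T$ from below.

If $s_3<s_2$, the left limit at $s_3$ has $u\ne0$ and is not supersonic. By Lemma 1 there is no jump at $s_3$, which contradicts maximality. ∎

Now take any self-similar entropy solution of the problem in Theorem 1.

**Step 1: the sign of $\rho_*$.** The function $\rho_*$ is continuous, and (8) gives

$$(s^{-k-1}\rho_*)'=-(k+1)s^{-k-2}\rho\Gamma\le0 . \tag{18}$$

Suppose that $\rho_*<0$ somewhere. Then for large $s$ we have $\rho\Gamma us\ge-\rho_*\ge Cs^{k+1}$ with $C>0$. Also $H_*$ is continuous, $\Gamma\le2H_*$, and $(\ln H_*)'=u/(sY)\le2/s^2$, so $\Gamma$ is bounded. Hence $eu\ge\rho u$ stays away from zero, which violates the boundary condition.

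Therefore $\rho_*\ge0$. By (18) there is $s_v\in(0,\infty]$ such that $\rho_*>0$ for $s<s_v$, with vacuum for $s>s_v$. If $s_v<\infty$, the continuity of $\rho_*$ and $p_*$ gives $p\to0$ as $s\uparrow s_v$. All jumps before $s_v$ are the shocks of Subsection 5.1.

**Step 2: shocks lead to rest.** Neither (a) nor (b) can occur in $(1,s_v)$. Otherwise Lemma 5 would contradict $p\to0$ if $s_v<\infty$, and the boundary condition if $s_v=\infty$.

The state behind a shock is subsonic, so it must have $u=0$. The state ahead of it then has $u<0$. Furthermore, by (16) and (17), $|u|$ is nonincreasing on $(1,s_v)$. Once $u$ vanishes in this interval, it remains zero, the state remains constant, and $s_v=\infty$.

**Step 3: identification.** The solution agrees with the outer solution up to its first shock or up to $\bar s$, whichever comes first.

Let $u_0<0$, and suppose there is no shock before $\bar s$. By Lemma 3, the solution then reaches a state of type (b) if $\bar s<\infty$, and violates the boundary condition if $\bar s=\infty$. So there is a shock before $\bar s$. By Step 2 it is the shock of Lemma 4, and the state behind it is constant.

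Let $u_0\ge0$. By Step 2 there is no shock. The continuation beyond a state at rest is unique by Step 2, and the continuation beyond $\rho=0$ is unique by Step 1. By Lemma 2, only the case $k=0$, $u_0>0$ remains. There, beyond $\bar s$ and as long as $u,\rho>0$, we have $w\ge a$ by Step 2. Also $w-a$ decreases wherever it is positive, since $u'=0$ at such points. Hence $w\equiv a$, and (11) gives the wave (15).

This completes the proof of Theorem 1. ∎

## 6 The spherical piston problem

Let the gas be initially at rest, and let it be driven by a piston at $r=\alpha t$. We look for an entropy solution on $0\le s<1/\alpha$, with gas adjacent to the piston, such that $u\to\alpha$ as $s\uparrow1/\alpha$.

**Theorem 2.** *For every initial state $(0,p_0,\eta_0)$ with $p_0>0$ and every $\alpha\in(0,1)$, the piston problem has exactly one self-similar entropy solution.*

*Proof.* **Step 1: subsonic arcs.** Solve (12) starting from a subsonic state with velocity $u_1>0$ at $s_1>1$. While $X>0$, (16) shows that $u$ and $T$ are nondecreasing and that $w-a$ decreases. The state stays bounded, because $u<1/s_1$ and $(\ln H)'=w\theta'\le\theta'$.

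So the arc reaches $X=0$ at a finite $s$, with some final velocity $\tilde\alpha=1/s$. There $X'=-(k+1)\tilde\alpha\ne0$ by (8), so $\tilde\alpha$ depends continuously on the starting point. With $\beta=1-s_1^{-2}$, we claim that

$$\tilde\alpha^3\ln\frac{\tilde\alpha}{2u_1}\le\frac4{\beta^3}. \tag{19}$$

We may assume $\tilde\alpha>2u_1$. Then $k\in\{1,2\}$, and $u$ can serve as the independent variable. For $M=w/a$, (12) and (13) give
$$-\frac{\mathrm dM}{\mathrm du}\ge\frac1a\left(\frac{s^2-1}{Y^2}+\frac{1-M^2}{kuY}\right)\ge\beta+\frac{M(1-M^2)}{2u}.$$
Thus $R=M^{-2}-1$ satisfies $\mathrm dR/\mathrm du\ge2\beta+R/u$, whence $R\ge2\beta u\ln(u/u_1)$. Since $M=0$ at the end of the arc, we also have $M\ge\beta(\tilde\alpha-u)$. Evaluating both bounds at $u=\tilde\alpha/2$ gives (19).

**Step 2: the form of a solution.** By (18), $\rho_*>0$ on $[0,1/\alpha)$. Let $s_P>1$ be the point at which the solution leaves the initial state.

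Suppose there is no jump at $s_P$. Then there is an interval $(s_1,s_2)$ without break points on which $u\ne0$, with $u(s_1)=0$. If $u<0$ there, (16) forces a state of type (b), and by Lemma 5 $u$ stays negative up to the piston. If $u>0$ there, (17) forces states of type (a) arbitrarily close to $s_1$. By Lemma 5 their arcs all have $\tilde\alpha=\alpha$, which contradicts (19) as $u_1\to0$.

Hence every solution consists of the initial state, a shock at some $s_P\in(1,1/a_0)$, and a subsonic arc.

**Step 3: existence.** For $s\in(1,1/a_0)$ the initial state is supersonic, and $\Phi_*\to-\infty$ along its Fanno curve as $X\to0$. So exactly one subsonic state has the same starred values. We mark it by the index $\delta$. By (14) and the implicit function theorem it depends smoothly on $s$. The final velocity $\tilde\alpha(s_P)$ of the arc issuing from it at $s_P$ is therefore continuous.

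As $s_P\to1$, the bound $w_\delta<1/\sqrt3$ forces $u_\delta\to1$, so $\tilde\alpha\to1$. As $s_P\to1/a_0$, the fixed values of $H_*$ and $T_*$, together with $T_\delta\ge T_0$, bound $T_\delta$ above and $X_\delta$ below. Every limit state has the starred values of the initial state, which is now sonic, and so equals it by Lemma 1. Thus $u_\delta\to0$, and $\tilde\alpha\to0$ by (19). Every $\alpha\in(0,1)$ is therefore attained.

**Step 4: uniqueness.** Put
$$\mu=-\eta-\ln\rho_*=-\ln(\Gamma X)-\int_1^Tc_v\frac{\mathrm dT}T,\qquad \nu=\ln H_* .$$
For two subsonic states at the same $s$,

$$\mu_A\ge\mu_B\ \text{ and }\ \nu_A\ge\nu_B\quad\Longrightarrow\quad u_A\ge u_B . \tag{20}$$

Indeed, if $u_A<u_B$, move $A$ along its Fanno curve to the velocity $u_B$. This strictly increases $\mu$, by (14). It ends at a temperature at least $T_B$, where $\mu\le\mu_B$. So $\mu_A<\mu_B$.

Along an arc, (8) and (10) give

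$$\mu'=\frac{(k+1)u}{1-us},\qquad \nu'=\frac u{s(s-u)}, \tag{21}$$

and both right-hand sides increase with $u$.

Along the curve of post-shock states the starred values are constant, so $\nu_\delta'=0$. To find $\mu_\delta'$, insert the identities $\Phi=\Gamma(\Phi_*+usT_*)$ and $1/\rho=\Gamma X/\rho_*$ into (2). The terms in $\mathrm d\theta$ cancel, because $u\Phi_*+sT_*=pY/\rho_*$. What remains is $T\eta'=-\Gamma u(p-p_0)/\rho_*$, that is,
$$\mu_\delta'=\Big(1-\frac{p_0}{p_\delta}\Big)\frac{u_\delta}{X_\delta}.$$
So the post-shock curve satisfies both relations (21) with "$<$" in place of "$=$".

Suppose that shocks at $s_P<s_Q$ give the same $\alpha$. Let $A$ be the arc issuing from $s_P$. Let $B$ be the post-shock curve on $[s_P,s_Q]$, followed by the arc issuing from $s_Q$. The differences $\mu_A-\mu_B$ and $\nu_A-\nu_B$ vanish at $s_P$ and have positive derivatives there. By (20) and (21) they are nondecreasing as long as both are positive. They therefore have positive limits at $s=1/\alpha$.

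At that point $u_A=u_B=\alpha$, and $X_A/X_B\to1$ by Step 1. The inequality for $\nu$ then gives $T_A>T_B$, while the one for $\mu$ gives $T_A<T_B$. This contradiction completes the proof. ∎

## 7 Conclusion

Both theorems of [7] follow from the conservation laws in the form (10), the Fanno curve and Proposition 1. The Bessel functions enter only through the elementary properties of $h$ proved below. The monotonicity that fixes the shock position in Lemma 4 uses only $p=\rho T$ and $c_v>0$, so it holds for any ideal gas.

## Appendix: Concavity of the Bessel quotient

We use the following classical facts [14]: $0<K_i<K_{i+1}$, $K_j(\gamma)\sim\sqrt{\pi/(2\gamma)}\,\mathrm e^{-\gamma}$ as $\gamma\to\infty$, and
$$K_i'=-K_{i+1}+\frac i\gamma K_i,\qquad K_{i+1}'=-K_i-\frac{i+1}\gamma K_{i+1}.$$
Here primes denote $\mathrm d/\mathrm d\gamma$. With $n=2i+1$, it follows that $0<h<1$, $h(\infty)=1$ and
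$$h'=h^2+\frac n\gamma h-1 .$$
Differentiating this equation gives the identity in (5).

By that identity, $h''<0$ at every zero of $h'$. If $h'\le0$ at some point, then $h'<0$ at all later points. This contradicts $h<1=h(\infty)$, so $h'>0$.

Differentiating once more, we find
$$(\gamma^2h'')'=(2\gamma^2h+n\gamma)h''+4\gamma hh'+2\gamma^2(h')^2 ,$$
which is positive wherever $h''\ge0$. If $h''\ge0$ at some point, then $h$ is increasing and convex from there on, and hence unbounded. Therefore $h''<0$. ∎
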